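\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{standing}{Standing assumptions}
\def\d{{\mathrm d}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\cS{{\mathcal S}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cC{{\mathcal C}}
\def\loc{{\mathrm{loc}}}
\def\Cov{{\mathrm{Cov}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[Detailed balance and local equations on regular trees]{Detailed balance and local equations for interacting diffusions on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lacker and Zhang related the homogeneous Markov equilibria of interacting diffusions on a regular tree to a two-dimensional local equation and to a fixed point problem, under integrability hypotheses on the unknown solution. We find the exact correspondence, with no such hypotheses: the equilibria are in bijection with the solutions of the local equation that carry no probability current. The current vanishes automatically for a broad class of potentials, including logarithmic repulsion of any strength, but a counterexample shows that it need not vanish in general. We then answer a question of Lacker and Zhang by showing that convex potentials admit exactly one such equilibrium if and only if the confinement potential is coercive. For logarithmic repulsion of strength $\beta$ we characterize existence, and we show that uniqueness holds for all degrees and all finite confinement potentials precisely when $\beta\le2$.
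\end{abstract}

\maketitle

\section{Introduction}

Let $\T_m$ be the infinite tree whose vertices all have degree $m\ge2$. This paper concerns the equilibria of the system
\begin{equation}\label{SDE}
\d X^v_t=-b_v(\bm X_t)\,\d t+\sqrt2\,\d W^v_t,\qquad b_v(\bm x):=U'(x_v)+\sum_{u\sim v}K'(x_v-x_u),\qquad v\in\T_m,
\end{equation}
driven by independent Brownian motions.

Lacker and Zhang \cite{LZ} studied the equilibria that are automorphism-invariant Markov random fields. They showed that the law of two adjacent particles is stationary for a closed SDE in the plane, the \emph{local equation}. They also passed from the local equation back to the tree, by way of a fixed point problem, under two further hypotheses \cite[Theorems 1.5 and 1.6]{LZ}. The first is that $U'$, $K'$ and a conditional expectation $f$ lie in $L^q_\loc$ for some $q>2$. The second is that the drift has a moment of order greater than one. Because $f$ depends on the solution, the resulting uniqueness theorems for \eqref{SDE} hold only within a class of solutions, and they exclude singular interactions.

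It is natural to ask whether the correspondence holds with no extra hypothesis. We show that it does not, and we identify exactly which solutions of the local equation come from the tree.

\subsection{Main results}

The setting is that of \cite{LZ}.

\begin{standing}
The potentials $U,K:\R\to\R\cup\{\infty\}$ are finite a.e., $K$ is even, and $e^{-U}$ and $e^{-K}$ are locally absolutely continuous. We fix Borel versions of $U'$ and $K'$, with $K'$ odd.
\end{standing}

Let $\cS$ be the set of probability measures $\rho$ on $\R^2$ that are invariant under $(x,y)\mapsto(y,x)$ and satisfy $\int(|U'(x)|+|K'(x-y)|)\,\d\rho<\infty$. Given $(X,Y)\sim\rho\in\cS$, we always write
\[
f(x):=\E[K'(X-Y)\,|\,X=x].
\]

\begin{definition}
A probability measure $\mu$ on $\R^{\T_m}$ is a \emph{stationary homogeneous Markov (SHM) law} if:
\begin{itemize}
\item it is invariant under the automorphisms of $\T_m$;
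\item $\bm x_A$ and $\bm x_B$ are conditionally independent given $\bm x_S$, for finite sets such that $S$ separates $A$ from $B$;
\item its marginal on an edge, called its \emph{edge law}, belongs to $\cS$;
\item some weak solution of \eqref{SDE} has $\bm X_t\sim\mu$ for all $t\ge0$.
\end{itemize}
\end{definition}

\begin{definition}
We call $\rho\in\cS$ a \emph{local law} if the local equation
\begin{equation}\label{local}
\begin{split}
\d X_t&=-\big(U'(X_t)+K'(X_t-Y_t)+(m-1)f(X_t)\big)\d t+\sqrt2\,\d W_t,\\
\d Y_t&=-\big(U'(Y_t)+K'(Y_t-X_t)+(m-1)f(Y_t)\big)\d t+\sqrt2\,\d B_t
\end{split}
\end{equation}
has a weak solution with $(X_t,Y_t)\sim\rho$ for all $t\ge0$. We call $\rho\in\cS$ \emph{balanced} if, as distributions,
\begin{equation}\label{balance}
\partial_x\rho=-\big(U'(x)+K'(x-y)+(m-1)f(x)\big)\rho .
\end{equation}
\end{definition}

Local laws are the laws of the stationary symmetric solutions of \cite{LZ}. Condition \eqref{balance} is detailed balance: the probability current of \eqref{local} is zero. Every balanced law is a local law, by the superposition principle (Theorem \ref{th:super}).

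\begin{definition}
A measurable $F:\R\to\R$ \emph{solves the fixed point problem} if $\phi=e^{-F}$ satisfies, for some $\lambda>0$,
\begin{equation}\label{FP}
\lambda\phi=e^{-K}*\big(e^{-U}\phi^{m-1}\big)\ \text{ a.e.},\qquad \int_\R e^{-U}\phi^m<\infty .
\end{equation}
We identify solutions that differ a.e.\ by a constant. To a solution we associate the probability density
\[
\rho_F(x,y)\propto\exp\big(-U(x)-U(y)-K(x-y)-(m-1)F(x)-(m-1)F(y)\big).
\]
Its marginal is proportional to $e^{-U-mF}$, so $\rho_F$ determines $F$.
\end{definition}

The first two parts of our main theorem use only the standing assumptions.

\begin{theorem}\label{th:main}
\leavevmode
\begin{enumerate}[(i)]
\item Taking the edge law is a bijection from the SHM laws onto the balanced laws.
\item If $F$ solves the fixed point problem, then $\rho_F$ is balanced if and only if $\rho_F\in\cS$.
\item Suppose that
\begin{equation}\label{finite}
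U\text{ is finite on }\R,\qquad K\text{ is finite on }\R\setminus\{0\}.
\end{equation}
Then every balanced law equals $\rho_F$ for a locally absolutely continuous solution $F$ of the fixed point problem, and $F'=f$.
\end{enumerate}
\end{theorem}

Under \eqref{finite}, the SHM laws thus correspond exactly to the fixed points for which the drift is integrable, whatever the singularity of $K$ at the origin. It remains to decide when a local law is balanced.

\begin{theorem}\label{th:local}
Assume \eqref{finite} and one of the following:
\begin{enumerate}[(a)]
\item $K(0)<\infty$;
\item $\int_0^1e^{K(x)}\,\d x=\infty$;
\item there are $0<c_0\le c_1$ such that $c_0\le-xK'(x)\le c_1$ for a.e.\ $x$ near $0$.
\end{enumerate}
Then a local law is balanced if and only if $f$ has a version in $L^1_\loc(\R)$. If $K'$ is locally square integrable on the open set $\{K<\infty\}$, then every local law is balanced.
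\end{theorem}

The potentials are finite everywhere exactly when $U',K'\in L^1_\loc(\R)$. Case (a) therefore lowers the exponent in \cite[Theorem 1.5]{LZ} from $q>2$ to $q=1$. The last assertion removes the hypothesis on $f$ altogether. The next result shows that no $q<1$ will do, and that the unrestricted correspondence is false.

\begin{theorem}\label{th:counter}
Let $K=0$ and $U(x)=x^2/2-\beta\log|x|$ with $0<\beta<1$. For every $m\ge2$ there is a local law that is not the edge law of any SHM law.
\end{theorem}

The same potentials show that Theorem \ref{th:main}(iii) needs some finiteness assumption: the density proportional to $e^{-U(x)-U(y)}1_{\{x,y>0\}}$ is balanced but is not of the form $\rho_F$. We do not know whether, under \eqref{finite}, one can drop (a)--(c) or the square integrability of $K'$ from Theorem \ref{th:local}. Neither question affects the description of SHM laws.

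\subsection{Well-posedness}

Set $\cH(x,y):=U(x)+U(y)+mK(x-y)$.

\begin{theorem}\label{th:convex}
\leavevmode
\begin{enumerate}[(i)]
\item If $\int_{\R^2}e^{-\cH}<\infty$, the fixed point problem has a solution.
\item If in addition $U(x)-mcx^2$ and $K(x)+cx^2/2$ are convex for some $c\ge0$, then there is exactly one solution of the fixed point problem, one local law, and one SHM law.
\item If $U$ and $K$ are convex, there is exactly one SHM law if and only if $\int_\R e^{-U}<\infty$.
\end{enumerate}
\end{theorem}

Part (i) extends the existence criterion of \cite[Theorem 1.8]{LZ} from $m=2$ to all degrees. For $m>2$, \cite[Theorem 1.9]{LZ} assumes that $U$ is even and $\inf U''>m(\|K''\|_\infty-\inf K'')$, and the authors ask whether uniform convexity of $U$ and $K$ suffices for uniqueness. Parts (ii) and (iii) answer this affirmatively, without even strict convexity.

Part (ii) applies whenever $\inf U''>2m\max(0,-\inf K'')$, with no evenness of $U$, growth condition, or upper bound on $K''$. For $m>2$ the constant $2m$ is optimal; see Section \ref{se:sharp}.

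\subsection{Example: logarithmic repulsion}

Let $K(x)=-\beta\log|x|$. For $\beta=2$ and even $U$, an SHM law was constructed in \cite[Theorem 6.1]{LZ}, and its uniqueness was left open.

\begin{theorem}\label{th:Dyson}
Let $K(x)=-\beta\log|x|$ with $\beta>0$, and let $U$ be finite everywhere. Then the local laws are exactly the edge laws of SHM laws. Moreover:
\begin{enumerate}[(i)]
\item An SHM law exists if and only if
\begin{equation}\label{Dyson-int}
\int_\R(1+|U'(x)|)(1+|x|)^{m\beta}e^{-U(x)}\,\d x<\infty .
\end{equation}
\item If $\beta\le2$, there is at most one SHM law.
\item If $\beta>2$, then for every sufficiently large $m$ there is a smooth even $U$ with at least two SHM laws.
\end{enumerate}
\end{theorem}

\subsection{Related literature}

\subsubsection{Local equations}
Dynamic local equations were introduced in \cite{LRW}. Apart from \cite{LZ}, the closest work is that of Hu and Ramanan \cite{HR}, who study a Markovian local equation for a full neighborhood. Under regularity and coercivity conditions, they prove an H-theorem and match the stationary distributions with the fixed points of \cite{LZ}. They also prove a uniqueness theorem for $m=2$.

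\subsubsection{Stationarity and reversibility}
That homogeneous stationary measures are Gibbs is classically proved on lattices by free energy arguments \cite{Ho,Fr}. Shriver \cite{Sh} extended this approach to Glauber dynamics on trees with finitely many spin values. Our proof of Theorem \ref{th:main}(i) instead uses the Markov property to compare the stationarity equations on two and three vertices, and it needs no entropy bound.

The proof of Theorem \ref{th:local} takes a concave function of the ratio of two solutions, as in \cite[Chapter 4]{BKRS}. The regularity needed for this is not automatic: a stationary density with integrable drift need not lie in $W^{1,1}$ \cite{BPS}. We derive it from positivity and the special form of the drift.

\subsubsection{Gibbs measures on trees}
Equation \eqref{FP} is a boundary law equation in the sense of Zachary \cite{Za}. For discrete spins, solutions are found by maximizing a quadratic form on an $\ell^{m/(m-1)}$ sphere in \cite{AM}, and through matrix norms in \cite{GSV}. We use the same idea for Theorem \ref{th:convex}(i). The coupling in Section \ref{se:cpos} adapts an idea of Funaki and Spohn \cite{FS}. The property of $|x-y|^\beta$ behind Theorem \ref{th:Dyson}(ii) is the continuous analogue of antiferromagnetism as defined in \cite{GSV}.

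\subsection{Organization of the paper}
Section \ref{se:main} proves Theorem \ref{th:main}, and Section \ref{se:local} proves Theorems \ref{th:local} and \ref{th:counter}. Sections \ref{se:wp} and \ref{se:rep} treat Theorems \ref{th:convex} and \ref{th:Dyson}.

\section{The infinite SDE and detailed balance}\label{se:main}

We start with two tools. The first is a special case of Trevisan's superposition principle.

\begin{theorem}[{\cite[Theorem 2.5]{Tr}}]\label{th:super}
Let $\pi$ be a probability measure on $\R^d$ and $b\in L^1(\pi;\R^d)$. Suppose $\int(\Delta g-b\cdot\nabla g)\,\d\pi=0$ for all $g\in C_c^\infty(\R^d)$. Then, on any finite time interval, $\d Z_t=-b(Z_t)\,\d t+\sqrt2\,\d W_t$ has a weak solution with $Z_t\sim\pi$ for all $t$.
\end{theorem}

\begin{lemma}\label{le:1d}
Let $Z,B$ be real random variables with $\E|B|<\infty$ and $\E[\chi''(Z)-B\chi'(Z)]=0$ for all $\chi\in C_c^\infty(\R)$. Then $Z$ has a density $p\in W^{1,1}(\R)$, and $p'=-\E[B\,|\,Z=\cdot\,]\,p$.
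\end{lemma}

\begin{proof}
Let $\pi$ be the law of $Z$. The distribution $\pi'+\E[B\,|\,Z=\cdot\,]\pi$ is constant. Its pairings with $\chi(\cdot/n)$ are bounded in $n$, so the constant is zero. Thus $\pi'$ is a finite measure, so $\pi$ has a density, and then $\pi'\in L^1$.
\end{proof}

Consequently the marginal of a local law, or of the edge law of an SHM law, has a bounded continuous density $p\in W^{1,1}(\R)$ with
\begin{equation}\label{marg}
p'=-(U'+mf)p .
\end{equation}
Let $D:=\{p>0\}$. For bounded Borel $g$, put
\[
Pg(x):=\E[g(Y)\,|\,X=x],\qquad C_g(x):=\Cov\big(K'(X-Y),g(Y)\,|\,X=x\big).
\]
Fix a vertex $o$ with neighbors $1,\dots,m$. Under a Markov field, the $m$ branches at $o$ are conditionally independent given $X^o$.

\subsection{From the infinite SDE to detailed balance}

Let $\bm X\sim\mu$, where $\mu$ is an SHM law. By It\^o's formula,
\begin{equation}\label{FPK}
\E\sum_v\big(\partial_{vv}g-b_v\partial_vg\big)(\bm X)=0
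\end{equation}
for every $C^2_b$ function $g$ of finitely many coordinates.

\medskip\noindent\textbf{Two vertices.}
Let $\chi,g\in C_c^\infty(\R)$, and set $R_g(x)=\E[g''(X^1)-b_1(\bm X)g'(X^1)\,|\,X^o=x]$. We have $\E[b_o\,g(X^1)\,|\,X^o]=(U'+mf)Pg+C_g$. Hence \eqref{FPK} for $\chi(x_o)g(x_1)$ says that the distribution
\[
J_g:=(pPg)'+p\big((U'+mf)Pg+C_g\big)
\]
satisfies $J_g'=-pR_g\in L^1$. It follows that $J_g$ and $pPg$ are locally absolutely continuous. Since $pPg$ vanishes off $D$, so does $J_g$ almost everywhere. On $D$, the function $Pg$ is locally absolutely continuous, and \eqref{marg} gives
\begin{equation}\label{Jg}
J_g=p\big((Pg)'+C_g\big).
\end{equation}

\medskip\noindent\textbf{Three vertices.}
Apply \eqref{FPK} to $\chi(x_o)g(x_1)g(x_2)$. Conditional independence of the branches gives
\[
\Big[\big(p(Pg)^2\big)'+p\big((U'+mf)(Pg)^2+2C_gPg\big)\Big]'=-2pR_gPg .
\]
On $D$, the bracket equals $2J_gPg$ and the right side equals $2J_g'Pg$. Therefore
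\begin{equation}\label{product}
J_g\,(Pg)'=0\quad\text{a.e.\ on }D.
\end{equation}

Let $\mathcal G\subset C_c^\infty(\R)$ be a countable $\mathbb Q$-vector space that is dense for the $C^1$ norm. For a.e.\ $x\in D$, the maps $g\mapsto J_g(x)$ and $g\mapsto(Pg)'(x)$ are $\mathbb Q$-linear on $\mathcal G$, and their product vanishes. A vector space is not a union of two proper subspaces, so one of the two maps is zero. Let $A\subset D$ be the set where the second is zero. By \eqref{Jg}, $J_g=1_ApC_g$ a.e., for all $g\in\mathcal G$.

Write $\Xi:=1_A(X^o)\big(K'(X^o-X^1)-f(X^o)\big)$. We have shown that
\begin{equation}\label{current}
\E\big[b_o(\bm X)\,\xi(X^o,X^1)-\partial_x\xi(X^o,X^1)\big]=\E\big[\Xi\,\xi(X^o,X^1)\big]
\end{equation}
for $\xi=\chi\otimes g$ with $g\in\mathcal G$. By density and a cutoff, this holds for all $\xi\in C_b^1(\R^2)$.

\medskip\noindent\textbf{The current vanishes.}
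An odd $\vartheta\in C_c^\infty(\R)$ has an antiderivative $\Theta\in C_c^\infty(\R)$. Apply \eqref{FPK} to $\Theta(x_o-x_1)$. By homogeneity the vertices $o$ and $1$ contribute equally, so the left side of \eqref{current} vanishes for $\xi=\vartheta(x-y)$.

The finite signed measure $\E[\Xi;\,X^o-X^1\in\cdot\,]$ is therefore even, and it annihilates the bounded odd function $\arctan K'$. Since also $\E[\Xi\,|\,X^o]=0$, we get
\[
\E\Big[\Xi\,\big(\arctan K'(X^o-X^1)-\arctan f(X^o)\big)\Big]=0 .
\]
The integrand is positive wherever $\Xi\ne0$, so $\Xi=0$ a.s. Finally,
\[
\E[b_o\,|\,X^o,X^1]=U'(X^o)+K'(X^o-X^1)+(m-1)f(X^o),
\]
so \eqref{current} with $\Xi=0$ is exactly \eqref{balance}.

\subsection{From detailed balance to the infinite SDE}

A symmetric law $\rho$ is the edge law of exactly one homogeneous Markov field $\mu$, namely the tree-indexed Markov chain with kernel $P$. To finish Theorem \ref{th:main}(i), we show that $\mu$ is an SHM law when $\rho$ is balanced.

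Both partial derivatives of $\rho$ are finite measures, so $\rho$ has a density, and then $\rho\in W^{1,1}(\R^2)$. Integrating \eqref{balance} against a bounded Borel function $g(y)$ shows that $Pg$ is locally absolutely continuous on $D$, with $(Pg)'=-C_g$. Given bounded Borel $g_1,\dots,g_m$, the function $q=p\prod_iPg_i$ thus satisfies, on $D$,
\[
q'=-p\Big((U'+mf)\prod_iPg_i+\sum_iC_{g_i}\prod_{j\ne i}Pg_j\Big)=-p\,\E\Big[b_o(\bm X)\prod_ig_i(X^i)\,\Big|\,X^o=\cdot\,\Big].
\]
The right side is integrable and $|q|\le Cp$, so this identity holds in distributions on all of $\R$. Hence
\begin{equation}\label{ibp}
\E[\partial_og(\bm X)]=\E[b_o(\bm X)g(\bm X)]
\end{equation}
for $g=\chi(x_o)\prod_ig_i(x_i)$. By the Markov property, $g_i$ may be replaced by any bounded function of the $i$th branch. By density and homogeneity, \eqref{ibp} then holds at every vertex, for all smooth compactly supported functions of finitely many coordinates. This gives \eqref{FPK} for such functions.

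Let $T_n$ be the ball of radius $n$ about $o$. Apply Theorem \ref{th:super} on $[0,n]$ to the marginal of $\mu$ on $T_n$, with drift $(\E[b_v\,|\,\bm X^{T_n}])_{v\in T_n}$. Call the solution and its Brownian motion $(\bm X^n,\bm W^n)$. For fixed $v$ and large $n$, the equation at $v$ is that of \eqref{SDE}, and the law of $b_v(\bm X^n_t)$ depends on neither $n$ nor $t$. For $s\le t\le T$ and $M>0$,
\[
\int_s^t|b_v(\bm X^n_r)|\,\d r\le M(t-s)+\int_0^T\big(|b_v|1_{\{|b_v|>M\}}\big)(\bm X^n_r)\,\d r .
\]
The mean of the last term tends to zero as $M\to\infty$, uniformly in $n$. So each coordinate is tight.

Let $(\bm X,\bm W)$ be a subsequential limit in the product topology. Then $\bm X_t\sim\mu$ for all $t$, and $\bm W$ consists of independent Brownian motions in the joint filtration. Replacing $b_v$ by a bounded continuous function $\tilde b$ of the same coordinates changes $\int_0^tb_v\,\d r$ by at most $t\|b_v-\tilde b\|_{L^1(\mu)}$ in $L^1$, both along the sequence and in the limit. So \eqref{SDE} passes to the limit. \qed

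\subsection{From the fixed point problem to detailed balance}

We prove Theorem \ref{th:main}(ii). Balanced laws lie in $\cS$ by definition, so suppose $\rho_F\in\cS$. Write $k=e^{-K}$ and $\nu=e^{-U}\phi^{m-1}$, so that $\rho_F\propto\nu(x)k(x-y)\nu(y)$. Take the version $\phi=\lambda^{-1}k*\nu$. It is positive and lower semicontinuous, hence locally bounded away from zero.

Let $I$ be a component of $\{U<\infty\}$. Since $\int\nu\,(|k'|*\nu)<\infty$, we have $|k'|*\nu\in L^1_\loc(I)$. By Fubini's theorem, $\phi$ is locally absolutely continuous on $I$ and $\phi'=\lambda^{-1}k'*\nu=-f\phi$. So \eqref{balance} and \eqref{marg} hold for $x\in I$, with $p\propto e^{-U}\phi^m$.

As $p'\in L^1(I)$, the function $p$ has a limit at each finite endpoint of $I$. This limit is zero, because $U'p$ is integrable near the endpoint and $U'$ is not. Hence $\nu\propto p/\phi$ also tends to zero there. Thus, for a.e.\ $y$, the function $\rho_F(\cdot,y)1_I$ lies in $W^{1,1}(\R)$, with derivative given by \eqref{balance}. Summing over $I$ completes the proof. \qed

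\subsection{From detailed balance to the fixed point problem}\label{se:notation}

Assume \eqref{finite}, and let $\rho$ be a local law. Define continuous functions on $\R$ and $\R^2$ by
\[
\phi:=(e^Up)^{1/m},\qquad e^{-G}:=e^{-U}\phi^{m-1},\qquad\sigma(x,y):=e^{-G(x)-G(y)-K(x-y)} .
\]
By \eqref{marg}, $G$ is locally absolutely continuous on $D$, with $G'=U'+(m-1)f$. Put
\[
O:=\{(x,y):K(x-y)<\infty\},\qquad\Omega:=\{\sigma>0\}=O\cap D^2 .
\]

\begin{lemma}\label{le:Fatou}
Suppose $\rho$ has a density and $\rho/\sigma$ is constant on each component of $\Omega$. Then $D=\R$, the function $F=-\log\phi$ solves the fixed point problem, $F'=f$, and $\rho=\rho_F$.
\end{lemma}

\begin{proof}
Let $I,I'$ be components of $D$. The set $\Omega\cap(I\times I')$ is connected unless the diagonal cuts it into two mirror images. By symmetry, $\rho/\sigma$ equals a single constant $c_{II'}\ge0$ on it. Integrating in $y$ and using $p=e^{-G}\phi$ gives
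\[
\phi(x)=\sum_{I'}c_{II'}\int_{I'}e^{-K(x-y)-G(y)}\,\d y\quad\text{for a.e.\ }x\in I .
\]
Some $c_{II'}$ is positive. If $I$ had a finite endpoint $a$, Fatou's lemma would give $\phi(a)>0$, whereas $p(a)=0$. So $D=\R$, and the display becomes \eqref{FP}. The identity $F'=f$ is \eqref{marg}.
\end{proof}

If $\rho$ is balanced, then $\rho\in W^{1,1}(\R^2)$. The product rule on almost every horizontal and vertical line gives $\nabla(\rho/\sigma)=0$ in $\Omega$. Lemma \ref{le:Fatou} now yields Theorem \ref{th:main}(iii). \qed

\section{The local equation and detailed balance}\label{se:local}

Until Section \ref{se:counter}, we assume \eqref{finite}, fix a local law $\rho$, and keep the notation of Section \ref{se:notation}. Put
\[
\bm b:=\big(G'(x)+K'(x-y),\,G'(y)-K'(x-y)\big),\qquad L:=\Delta-\bm b\cdot\nabla .
\]
Then $\bm b\in L^1(\rho)$, $\bm b=-\nabla\log\sigma$ on $\Omega$, and
\begin{equation}\label{Lrho}
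\int L\eta\,\d\rho=0,\qquad\eta\in C^2_b(\R^2).
\end{equation}

Let $\Gamma$ be the fundamental solution of $1-\Delta$ on $\R^2$. It is radial with a logarithmic singularity, it decays exponentially together with its gradient, and $|\nabla\Gamma(z)|\le C/|z|$. Since $\rho=\Gamma*(\rho+\dv(\bm b\rho))$, the measure $\rho$ has a density. We set $h:=\rho/\sigma$ on $\Omega$, and our goal is to show that $\nabla h=0$.

\subsection{Local regularity}

Write $z=(x,y)$ and $\ell_1(z)=x$, $\ell_2(z)=y$, $\ell_3(z)=x-y$. Let $\|w\|_*$ be the least $A$ with the following property: for each $i$, for a.e.\ $t$, and for every segment $S\subset\{\ell_i=t\}$, we have $\int_S|w|\le A|S|^{1/2}$.

\begin{lemma}\label{le:growth}
Let $z_*\in D^2$ and $B_R=B(z_*,R)$. For all small $R$ there is $C'<\infty$ such that the following hold for $0<r\le R$.
\begin{enumerate}[(i)]
\item If $z_*\in\Omega$, then $\|\rho1_{B_R}\|_*<\infty$, and $\int_{B(z_0,r)}(1+|\bm b|)\rho\le C'r^{1/2}$ for $z_0\in B_R$.
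\item If $z_*$ is on the diagonal and Theorem \ref{th:local}(c) holds, then $\rho(B(z_0,r))\le C'r^{2+\delta}$ for $z_0\in B_R$ on the diagonal, where $\delta=\min(c_0,1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants $C$ do not depend on $R$, while constants $C'$ may. Let $\gamma_1,\gamma_2,\gamma_3$ be the restrictions of $|G'|,|G'|,|K'|$ to the intervals $\ell_i(B_{3R})$, except that $\gamma_3:=0$ in case (ii). Then $\epsilon:=\sum_i\|\gamma_i\|_{L^1}\to0$ as $R\to0$. Set $\gamma=\sum_i\gamma_i\circ\ell_i$.

Let $\bar\rho=\chi\rho$, where $0\le\chi\in C_c^\infty(B_{3R})$ equals $1$ on $B_{2R}$. By \eqref{Lrho},
\begin{equation}\label{cut}
\Big|\int\bar\rho\,L\xi\Big|\le C'\sup_{B_{3R}\setminus B_{2R}}\big(|\xi|+|\nabla\xi|\big),\qquad\xi\in C^2(\R^2).
\end{equation}
Define
\[
\omega(z)=\big(1+|z-z_0|^2/r^2\big)^{-1/2},\qquad M(r)=r^{-2}\int\omega^4\bar\rho,\qquad N(r)=\int\omega^3\gamma\bar\rho<\infty .
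\]

(i) Let $g$ be a continuous probability density on $\R$. Choose $\Psi$ with $\Psi''=g$, $|\Psi'|\le1$ and $\Psi(\ell_i(z_0))=0$. We have $|\Psi\circ\ell_i|\le Cr/\omega$, $|\nabla\omega^3|\le C\omega^4/r$ and $|\Delta\omega^3|\le C\omega^5/r^2$. Hence
\begin{equation}\label{convextest}
L\big(\omega^3\,\Psi\circ\ell_i\big)\ge\omega^3\,g\circ\ell_i-C\omega^4/r-C\omega^3\gamma .
\end{equation}
By \eqref{cut}, and since $g$ is arbitrary, the image of $\omega^3\bar\rho$ under $\ell_i$ has density at most
\begin{equation}\label{linedensity}
C(rM+N)+C'r^3 .
\end{equation}
Integrate this bound against $\gamma_i$ and sum over $i$. For small $\epsilon$ the term $N$ can be absorbed, which gives
\begin{equation}\label{Nbound}
N\le C\epsilon rM+C'r^3 .
\end{equation}

A computation gives $\frac12\Delta\omega^2=r\,\partial_r(r^{-2}\omega^4)$ and $\frac12|\nabla\omega^2|\le\omega^3/r$. Taking $\xi=\omega^2/2$ in \eqref{cut}, we find
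\[
rM'\ge-CN/r-C'r^2\ge-C\epsilon M-C'r^2 .
\]
If $C\epsilon\le1/2$, then $(r^{1/2}M)'\ge-C'r^{3/2}$, and so $M(r)\le C'r^{-1/2}$. Both $N$ and \eqref{linedensity} are therefore at most $C'r^{1/2}$. Since $\omega\ge2^{-1/2}$ on $B(z_0,r)$, the claims follow. For the first claim, use a countable dense set of pairs $(z_0,r)$.

(ii) We must now account separately for the term $L_K:=-K'(x-y)(\partial_x-\partial_y)$ of $L$. Put $\kappa=-(x-y)K'(x-y)\in[c_0,c_1]$. Because $z_0$ is on the diagonal and $\Psi$ is convex,
\[
L_K\omega^n=-n\kappa\,\omega^{n+2}/r^2,\qquad L_K\big(\Psi(x)+\Psi(y)\big)\ge0 .
\]
So $L[\omega^3(\Psi(x)+\Psi(y))]$ obeys the lower bound in \eqref{convextest} for $i=1,2$, and \eqref{Nbound} follows as before. The choice $\xi=\omega^2/2$ now gives $rM'\ge(c_0-C\epsilon)M-C'r^2$. For small $\epsilon$ this implies $(r^{-\delta}M)'\ge-C'r^{1-\delta}$, so $M(r)\le C'r^\delta$.
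\end{proof}

\begin{lemma}\label{le:H1}
We have $h\in H^1_\loc(\Omega)$ and $\dv(\sigma\nabla h)=0$ in $\Omega$.
\end{lemma}

\begin{proof}
Fix $z_*\in\Omega$ and a small $R$. Write $\sigma=e^{-V}$ on $B_{3R}$, where $V=\sum_iV_i\circ\ell_i$, each $V_i$ is absolutely continuous on $\R$, and $|V_i'|=\gamma_i$. In particular $V$ is bounded.

A function $w\in H^1(\R^2)$ has traces on lines whose $L^2$ norms are at most $C\|w\|_{H^1}$. So $\|w\|_*\le C\|w\|_{H^1}$, and smooth approximation justifies the product rule
\begin{equation}\label{prodrule}
\nabla(e^{-V}w)+e^{-V}w\nabla V=e^{-V}\nabla w\quad\text{in }L^1_\loc .
\end{equation}

A compactly supported measure giving mass $O(r^{1/2})$ to discs of radius $r$ has finite $\Gamma$-energy, so it lies in $H^{-1}$. By Lemma \ref{le:growth}(i), $\bm b\rho\in H^{-1}_\loc(B_R)$. Since $\Delta\rho=-\dv(\bm b\rho)$, it follows that $\rho\in L^2_\loc(B_R)$.

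Let $\mathcal Aw=w-\Delta w-\dv(w\nabla V)$. For $\zeta\in C_c^\infty(B_R)$,
\[
\mathcal A(\zeta\rho)=\zeta\rho+\rho L\zeta-2\dv(\rho\nabla\zeta)\in H^{-1}(\R^2).
\]
By the Lax--Milgram theorem and \eqref{prodrule}, there is $\bar h\in H^1(\R^2)$ with $\mathcal A(e^{-V}\bar h)=\mathcal A(\zeta\rho)$. The difference $w=\zeta\rho-e^{-V}\bar h$ satisfies $\|w\|_*<\infty$ and $\mathcal Aw=0$. We claim that $w=0$.

Both $w$ and $w\nabla V$ are uniformly locally integrable, so $w=\Gamma*\dv(w\nabla V)$. The gradient of $V_i\circ\ell_i$ is normal to the level lines of $\ell_i$, and $\Gamma$ is radial. Therefore
\[
|w(z)|\le C\sum_i\int_\R\gamma_i(t)\,\Pi_{i,t}(z)\,\d t,\qquad\Pi_{i,t}(z):=\int_{\{\ell_i=t\}}\frac{d}{|z-z'|^2}\,|w(z')|\,\d z',
\]
where $d$ is the distance from $z$ to the line $\{\ell_i=t\}$.

On a line parallel to $\{\ell_i=t\}$, the function $\Pi_{i,t}$ is the convolution of $|w|$, restricted to $\{\ell_i=t\}$, with a kernel of mass $\pi$. A dyadic decomposition also gives $\Pi_{i,t}\le Cd^{-1/2}\|w\|_*$, and $\int_Sd^{-1/2}\le C|S|^{1/2}$ for segments $S$ in the other two directions. Hence $\|\Pi_{i,t}\|_*\le C\|w\|_*$ for a.e.\ $t$. We conclude that $\|w\|_*\le C\epsilon\|w\|_*$, which proves the claim for small $R$.

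Thus $\zeta h=\bar h\in H^1$. By \eqref{prodrule}, $\sigma\nabla h=\nabla\rho+\bm b\rho$, and this field is divergence free by \eqref{Lrho}.
\end{proof}

\subsection{Proof of Theorem \ref{th:local}}

If $\rho$ is balanced, then $f\in L^1_\loc(\R)$ by Theorem \ref{th:main}(iii). Conversely, if $f\in L^1_\loc(\R)$, then \eqref{marg} forces $D=\R$. So we assume that $D=\R$ or that $K'\in L^2_\loc(\{K<\infty\})$, and we show that $\rho$ is balanced.

Fix components $I,I'$ of $D$, and let $\cC=\Omega\cap(I\times I')$. Define on $\cC$
\[
u=\frac{\sigma h}{1+h},\qquad\bm j=\frac{\sigma\nabla h}{(1+h)^2},\qquad\cE=\frac{2\sigma|\nabla h|^2}{(1+h)^3},
\]
and extend all three by zero. Then $0\le u\le\min(\rho,\sigma)$ and $|\bm j|^2\le\sigma\cE$. Call an open set \emph{good} if
\begin{equation}\label{good}
\int\cE\eta\le-\int uL\eta
\end{equation}
for all smooth $\eta\ge0$ compactly supported in it. A union of good sets is good, and $\cE$ is locally integrable on a good set.

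It suffices to show that $\R^2$ is good. Indeed, take $\eta=\eta_0(\cdot/n)$ with $\eta_0=1$ near the origin. The right side of \eqref{good} is at most $Cn^{-1}\int(1+|\bm b|)\rho$, so $\cE=0$. As $I,I'$ are arbitrary, Lemma \ref{le:Fatou} and Theorem \ref{th:main}(ii) then show that $\rho$ is balanced.

We will use the identity
\begin{equation}\label{firstorder}
-\int uL\eta=\int\bm j\cdot\nabla\eta,
\end{equation}
valid whenever $\cE$ is integrable near the support of $\eta$. To see it, note that $\cC$ consists of at most two convex polygonal regions. On these, $\nabla u=\bm j-u\bm b$ by \eqref{prodrule}, and this is integrable near the support of $\eta$. The boundary trace of $u$ is zero, because $u\le\sigma$ and $\sigma$ vanishes on $\partial\cC$.

\medskip\noindent\textbf{Step 1: $\Omega$ is good.}
Test the equation of Lemma \ref{le:H1} with $\eta(1+h)^{-2}1_\cC$. By \eqref{firstorder}, this gives \eqref{good} with equality.

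\medskip\noindent\textbf{Step 2: $O$ is good.}
If $D=\R$, then $O=\Omega$. So assume $K'\in L^2_\loc(\{K<\infty\})$. Put $v=\rho-u$, so that $0\le v\le\rho$. By \eqref{Lrho}, inequality \eqref{good} reads $\int\cE\eta\le\int vL\eta$.

First let $\eta\ge0$ be supported in $O\cap(\R\times D)$. Define functions of $x$ by
\[
Q=\int v\eta\,\d y,\quad E=\int v\big(K'(x-y)\eta-2\partial_x\eta\big)\d y,\quad S=\int\cE\eta\,\d y,\quad T=\int vL\eta\,\d y .
\]
Since $|\nabla\eta|^2\le C\eta$, the Cauchy--Schwarz inequality gives $E^2\le QA$, where
\[
A(x)=C\int\big(1+K'(x-y)^2\big)1_{\{\eta>0\}}\,\rho(x,y)\,\d y .
\]
We have $A\in L^1(\R)$, because $X-Y$ has a bounded density by Lemma \ref{le:1d}.

Let $(a,a')$ be any component of $D$. Step 1, applied to $\chi(x)\eta$ with $0\le\chi\in C_c^\infty(a,a')$, says that
\[
J:=Q'+G'Q+E\quad\text{satisfies}\quad J'\ge S-T\ \text{ on }(a,a').
\]
Here $S\ge0$ and $T\in L^1$. So $J$ is a locally bounded function with limits, possibly infinite, at both endpoints, and $Q$ is locally absolutely continuous. Moreover $\int_a^{a'}(S-T)\le J(a'-)-J(a+)$.

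We claim that $J(a+)\ge0$. This is clear if $a=-\infty$. Otherwise, the function $q=e^GQ$ satisfies $0\le q\le Ce^Gp=C\phi$, so $q(a+)=0$. Suppose $J\le-2c<0$ near $a$. Since $|E|\le c+QA/(4c)$, we get
\[
q'=e^G(J-E)<qA/(4c)\quad\text{a.e.\ near }a.
\]
Then $q(x)\exp(-\int_a^xA/(4c))$ decreases strictly from $0$, which contradicts $q\ge0$.

Likewise $J(a'-)\le0$. Summing over the components of $D$ gives $\int S\le\int T$, so $O\cap(\R\times D)$ is good. Now repeat the argument with $x$ and $y$ exchanged, using this conclusion in place of Step 1. It follows that $O$ is good, which settles case (a).

\medskip\noindent\textbf{Step 3: the diagonal, when (c) holds and (b) fails.}
Suppose $I=I'$, and let $z_*\in I^2$ be on the diagonal. We show that a small disc $B$ about $z_*$ is good. Let $B^+=B\cap\{x>y\}$, and write $t=x-y$.

By Lemma \ref{le:H1}, $\sigma\nabla h=\nabla^\perp\psi:=(-\partial_y\psi,\partial_x\psi)$ for some $\psi\in H^1_\loc$ on a slightly larger half-disc, and $\dv(\sigma^{-1}\nabla\psi)=0$. By (c), the ratio $\sup\sigma/\inf\sigma$ over $B(z,t/2)$ is bounded uniformly in $z\in B^+$. On these discs we may therefore use the De Giorgi--Moser estimates \cite[Theorems 8.17, 8.20 and 8.22]{GT} with uniform constants. They say that weak solutions are continuous, that the supremum on a smaller disc is controlled by the $L^2$ average, and that nonnegative solutions obey Harnack's inequality.

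Harnack's inequality for $h$ and Lemma \ref{le:growth}(ii) give $\rho\le Ct^\delta$ on $B(z,t/4)$. Caccioppoli's inequality for $h$, and then Poincar\'e's inequality and the supremum bound for $\psi$, give
\[
\int_{B(z,t/8)}|\nabla\psi|^2\le Ct^{2\delta},\qquad\operatorname*{osc}_{B(z,t/16)}\psi\le Ct^\delta .
\]
Summing over dyadic scales shows that $\psi$ extends continuously to the diagonal and that $\nabla\psi\in L^1(B^+)$. It also follows that $\rho\in W^{1,1}(B^+)$, with zero trace on the diagonal.

For symmetric $\eta\in C_c^\infty(B)$, we deduce from \eqref{Lrho} that
\[
0=\int_{B^+}\rho L\eta=-\int_{B^+}\nabla^\perp\psi\cdot\nabla\eta .
\]
Up to sign, the last integral is the integral along the diagonal of $\psi$ times the tangential derivative of $\eta$. So $\psi$ is constant on the diagonal, and we normalize this constant to zero.

For $\tau>0$, the function $\psi_\tau=\sgn(\psi)(|\psi|-\tau)_+$ vanishes near the diagonal. Test the equation for $\psi$ with $\zeta^2\psi_\tau$, where $\zeta\in C_c^\infty(B)$. This gives
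\[
\int_{B^+}\sigma^{-1}\zeta^2|\nabla\psi_\tau|^2\le4\int_{B^+}\sigma^{-1}\psi^2|\nabla\zeta|^2\le C\int_0^1e^K<\infty .
\]
Let $\tau\downarrow0$. We find that $\sigma|\nabla h|^2=\sigma^{-1}|\nabla\psi|^2$ is locally integrable up to the diagonal, and hence so is $\cE$.

Now take $\xi=\eta(1+h)^{-2}$ with any $\eta\in C_c^\infty(B)$. The supports of $\xi$ and $\psi_\tau$ meet in a compact subset of $B^+$, so $\int_{B^+}\nabla^\perp\psi_\tau\cdot\nabla\xi=0$. By dominated convergence, $\int_{B^+}\sigma\nabla h\cdot\nabla\xi=0$, that is, $\int_{B^+}\cE\eta=\int_{B^+}\bm j\cdot\nabla\eta$. By symmetry and \eqref{firstorder}, $B$ is good.

\medskip\noindent\textbf{Step 4: sets of zero capacity.}
We now know that $\R^2\setminus\Sigma$ is good, where $\Sigma$ is the diagonal if (b) holds. If (c) holds and (b) fails, $\Sigma$ consists of the at most two points $(a,a)$ with $a$ an endpoint of $I$.

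In both cases there are smooth functions $0\le\zeta_n\le1$ that vanish near $\Sigma$, tend to $1$ off $\Sigma$, and satisfy $\sigma|\nabla\zeta_n|^2\to0$ in $L^1_\loc$. For points, use logarithmic cutoffs and the local boundedness of $\sigma$. For the diagonal, use functions of $|x-y|$. Indeed, $\sigma\le Ce^{-K(x-y)}$ locally, and the least value of $\int_s^{s'}|\zeta'|^2e^{-K}$ among functions passing from $0$ to $1$ is $(\int_s^{s'}e^K)^{-1}$. By (b), this tends to zero as $s\downarrow0$.

Let $0\le\eta\in C_c^\infty(\R^2)$. By \eqref{good} and \eqref{firstorder},
\[
A_n:=\int\cE\eta\zeta_n^2\le\int\zeta_n^2\,\bm j\cdot\nabla\eta+2\int\eta\zeta_n\,\bm j\cdot\nabla\zeta_n .
\]
Since $|\bm j|^2\le\sigma\cE$ and $|\nabla\eta|^2\le C\eta$, the two terms on the right are at most $CA_n^{1/2}$ and $o(1)A_n^{1/2}$. So $A_n$ is bounded, and $\cE\in L^1_\loc(\R^2)$. Letting $n\to\infty$ and using \eqref{firstorder} gives \eqref{good}. Thus $\R^2$ is good. \qed

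\subsection{A local law with nonzero current}\label{se:counter}

We prove Theorem \ref{th:counter}. Let $(R_t)_{t\in\R}$ and $(\tilde R_t)_{t\in\R}$ be independent stationary radial Ornstein--Uhlenbeck processes of dimension $1+\beta\in(1,2)$. These are rescaled and time-changed Bessel processes; see \cite[Chapter XI]{RY}. Each is reversible with density proportional to $e^{-U}$ on $(0,\infty)$, returns to $0$ recurrently, and solves
\[
\d R_t=(\beta/R_t-R_t)\,\d t+\sqrt2\,\d W_t .
\]

Let $\tau_t$ and $\tilde\tau_t$ be their last zeros before time $t$, and let $s=1_{(1,\infty)}-1_{[0,1]}$. We choose the sign of each excursion of one process by looking at the other:
\[
X_t=s(\tilde R_{\tau_t})R_t,\qquad Y_t=s(R_{\tilde\tau_t})\tilde R_t .
\]
The balayage formula \cite[Theorem VI.4.2]{RY} states that $\d(\xi_{\tau_t}R_t)=\xi_{\tau_t}\d R_t$ for bounded predictable $\xi$. Since $U'$ is odd, this formula and L\'evy's characterization show that $(X,Y)$ solves \eqref{local}, in which $K'=f=0$. The pair is stationary and symmetric, and $\E|U'(X_0)|<\infty$ because $\beta>0$. So its time marginal $\rho$ is a local law.

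If $\rho$ were balanced, then $\rho(x,y)e^{U(x)+U(y)}$ would be constant on each quadrant, and $\sgn X_0$ would be independent of $|Y_0|$. However, $\tau_0$ is independent of $\tilde R$, so
\[
\Cov\big(\sgn X_0,\,s(|Y_0|)\big)=\E[\mathsf c(-\tau_0)],\qquad\mathsf c(t):=\Cov\big(s(\tilde R_0),s(\tilde R_t)\big).
\]
By reversibility and the spectral theorem, $\mathsf c(t)>0$ for all $t\ge0$. Hence $\rho$ is not balanced, and Theorem \ref{th:main}(i) completes the proof. \qed

\section{Existence and uniqueness}\label{se:wp}

This section proves Theorem \ref{th:convex}. Put $m'=m/(m-1)$ and $Q=e^{-\cH/m}$, and let $Q$ also denote the integral operator with this kernel. Under the substitution $g=(e^{-U/m}\phi)^{m-1}$, problem \eqref{FP} becomes
\begin{equation}\label{EL}
Qg=\lambda g^{1/(m-1)},\qquad 0<g\in L^{m'}(\R),
\end{equation}
and $\rho_F\propto Q(x,y)g(x)g(y)$.

\subsection{Existence and integrability}\label{se:exist}

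Suppose $Q\in L^m(\R^2)$. If $g_n\to g$ weakly in $L^{m'}(\R)$, then $g_n\otimes g_n\to g\otimes g$ weakly in $L^{m'}(\R^2)$. So $\langle g,Qg\rangle$ attains its maximum on the unit ball of $L^{m'}$, at some $g\ge0$ of norm one. The Euler--Lagrange equation is \eqref{EL}, and $g>0$ a.e.\ because $Q>0$ a.e. This proves (i).

Now assume the hypotheses of (ii). The convex functions $U_0=U-mcx^2$ and $K_0=K+cx^2/2$ are finite a.e., hence everywhere, and
\begin{equation}\label{Hdecomp}
\cH(x,y)=U_0(x)+U_0(y)+mK_0(x-y)+\tfrac{mc}2(x+y)^2 .
\end{equation}
Since $\cH$ is convex and $e^{-\cH}$ is integrable, $\cH\ge\epsilon(|x|+|y|)-C$ for some $\epsilon>0$. By H\"older's inequality in \eqref{EL}, every solution $g$ is bounded and decays exponentially.

Choose an affine $\ell\le U_0$ and put $U_1=U_0-\ell$. If $c=0$, then $2U(x)=\cH(x,x)-mK(0)$ is coercive, and we take $\ell$ constant. In either case \eqref{Hdecomp} gives $\cH\ge U_1(x)+mK_0(x-y)-C$. The functions $U_1$ and $K_0$ are convex and bounded below, so $|U_1'|e^{-U_1/m}$ and $|K_0'|e^{-K_0}$ are integrable. Together with the bounds on $g$, this shows that $\rho_F\in\cS$ for every solution $F$.

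Since $K'$ is locally bounded, Theorems \ref{th:main} and \ref{th:local} put the three classes in (ii) in bijection. It remains to prove uniqueness.

\subsection{Uniqueness, $c=0$}

Here $e^{-U}$ is bounded and integrable, and $k=e^{-K}$ is nonincreasing in $|x|$, so $k'\in L^1$. Let $\phi$ satisfy \eqref{FP}. H\"older's inequality gives $e^{-U}\phi^{m-1}\in L^1$, so $\phi$ is bounded. It follows that $\phi$ is positive and $C^1$.

Put $\bar\phi(x)=\sup_{y\ge x}\phi(y)$. Since $k'(x-y)\le0$ for $y<x$, for $x$ to the right of a minimizer of $U$ we have
\[
\phi'(x)\le\lambda^{-1}k(0)\sup_{y\ge x}e^{-U(y)}\phi(y)^{m-1}\le Ce^{-U(x)}\bar\phi(x).
\]
Integrating gives $\bar\phi(x)\le\phi(x)+C\bar\phi(x)\int_x^\infty e^{-U}$, so $\bar\phi\le2\phi$ for large $x$. Hence $(\log\phi)'\le Ce^{-U}$ near $+\infty$. Similarly, $(\log\phi)'\ge-Ce^{-U}$ near $-\infty$.

Given two solutions $\phi_0,\phi_1$, define $\psi>0$ by
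\[
(\log\psi)'=\max\{(\log\phi_0)',(\log\phi_1)'\},\qquad\psi(0)=1 .
\]
By the preceding bounds, $\psi$ is bounded and $\psi'\in L^1$. Put $\nu=e^{-U}\psi^{m-1}\in W^{1,1}(\R)$, $\hat\psi=k*\nu$ and $q=\nu\hat\psi$.

The number $(\log\hat\psi)'(x)$ is the mean of the nondecreasing function $y\mapsto-K'(x-y)$ under the density proportional to $k(x-y)\nu(y)$. Each ratio $\psi/\phi_i$ is nondecreasing, so Chebyshev's association inequality gives $(\log\hat\psi)'\ge(\log\phi_i)'$ for $i=0,1$. Thus $(\log\hat\psi)'\ge(\log\psi)'$.

Since $k'$ is odd, $\int\nu\hat\psi'=0$, and so $\int\nu'\hat\psi=0$. Therefore
\[
\int U'q=(m-1)\int(\log\psi)'q\le(m-1)\int\nu\hat\psi'=0 .
\]
On the other hand, let $p_i\propto e^{-U}\phi_i^m$ be the two marginal densities. Integrating \eqref{marg} and using $\E K'(X-Y)=0$ gives
\begin{equation}\label{meanforce}
\int U'p_i=0 .
\end{equation}
So $U'$ and $q/p_i$ have nonpositive covariance under $p_i$. Both functions are nondecreasing, $U'$ is not constant, and $p_i>0$ everywhere. This forces $q/p_i$ to be constant for $i=0,1$. Hence $p_0=p_1$, and $\phi_0\propto\phi_1$.

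\subsection{Uniqueness, $c>0$}\label{se:cpos}

Let $\mu,\tilde\mu$ be SHM laws. They come from fixed points, so their marginals have finite means by Section \ref{se:exist}. Put $\theta(x)=\sqrt{1+x^2}$. By compactness, there is an automorphism-invariant coupling $(\bm X,\tilde{\bm X})$ of $\mu$ and $\tilde\mu$ that minimizes $\E\,\theta(Z^o)$ among such couplings, where $Z^v=X^v-\tilde X^v$.

The tree is bipartite. Under either law, the spins in one class are conditionally independent given the other class. The conditional density at $v$ is proportional to $\exp(-U(x)-\sum_{u\sim v}K(x-x_u))$. Choose a class by a fair coin and run \eqref{SDE} on it, keeping the other class frozen and using the same Brownian motions for both fields.

These are one-dimensional Langevin equations with convex coercive potentials. They have unique strong solutions \cite{Zv}, which preserve the conditional laws above. At each time we therefore obtain another invariant coupling of $\mu$ and $\tilde\mu$. Let $\bm X_s,\tilde{\bm X}_s$ denote the evolution in which the class of $o$ moves. By minimality,
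\[
\int_0^t\E\big[\theta'(Z^o_s)\big(b_o(\bm X_s)-b_o(\tilde{\bm X}_s)\big)\big]\,\d s\le0 .
\]
The integrand is continuous in $s$: the function $\theta'$ is bounded and continuous, and $b_o$ can be approximated in $L^1(\mu+\tilde\mu)$ by bounded continuous functions. So the integrand is nonpositive at $s=0$.

We have $b_o=\frac1m\sum_{u\sim o}\partial_1\cH(x_o,x_u)$. By invariance and \eqref{Hdecomp}, the inequality at $s=0$ becomes
\begin{align*}
0\ge{}&\E\big[\theta'(Z^o)\big(U_0'(X^o)-U_0'(\tilde X^o)\big)\big]\\
&+\tfrac m2\,\E\big[\big(\theta'(Z^o)-\theta'(Z^1)\big)\big(K_0'(X^o-X^1)-K_0'(\tilde X^o-\tilde X^1)\big)\big]\\
&+\tfrac{mc}2\,\E\big[\big(\theta'(Z^o)+\theta'(Z^1)\big)(Z^o+Z^1)\big].
\end{align*}
All three integrands are nonnegative, because $\theta'$ is odd and strictly increasing. The third must then vanish, so $Z^u=-Z^v$ a.s.\ on every edge. In particular $\E Z^o=0$.

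Take a ray $o=v_0,v_1,\dots$, so that $Z^{v_{2n}}=Z^o$ for all $n$. The sequences $(X^{v_{2n}})$ and $(\tilde X^{v_{2n}})$ are stationary Markov chains with positive transition densities, hence ergodic. Averaging over $n$ gives $Z^o=\E X^o-\E\tilde X^o=0$. Thus $\mu=\tilde\mu$, which proves (ii).

\subsection{Sharpness}\label{se:sharp}

Let $U$ and $K$ be convex. Since $K\ge K(0)$, integrability of $e^{-U}$ implies that of $e^{-\cH}$, and (ii) applies with $c=0$. If $e^{-U}$ is not integrable, then $U$ is monotone. Any SHM law has $p>0$ and satisfies \eqref{meanforce}, so $U$ must be constant. Shifting all spins by a common constant then gives infinitely many SHM laws. This proves (iii). \qed

\medskip
To see that the constant $2m$ is optimal for $m>2$, we reverse the sign of the interaction in the linear example of \cite[Theorem 5.4]{LZ}. Let $K=-x^2/2$ and $U=ax^2/2$, with $m+2\sqrt{m-1}<a<2m$. The equation $s+(m-1)/s=a-m$ has two roots $s>1$. For each root, a Gaussian integral shows that $F=-(1+1/s)x^2/2$ solves the fixed point problem, with $U+mF=(s-1/s)x^2/2$. So there are at least two SHM laws.

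\section{Logarithmic repulsion}\label{se:rep}

We prove Theorem \ref{th:Dyson}. Its first assertion follows from Theorems \ref{th:main} and \ref{th:local}, using case (c). For signed measures, write
\[
\mathcal B(\alpha,\alpha')=\iint|x-y|^\beta\,\alpha(\d x)\,\alpha'(\d y).
\]

\medskip\noindent\textbf{Existence.}
Let $\phi$ satisfy \eqref{FP}, and put $\nu=e^{-U}\phi^{m-1}$. Since $\lambda\phi(x)=\int|x-y|^\beta\nu(y)\,\d y$ is finite a.e., we have $\int(1+|y|)^\beta\nu<\infty$. Hence $\phi$ is comparable to $(1+|x|)^\beta$, and $p$ is comparable to $w:=(1+|x|)^{m\beta}e^{-U}$. By Theorem \ref{th:main}, condition \eqref{Dyson-int} is therefore necessary.

Conversely, assume \eqref{Dyson-int}. A fixed point exists by Theorem \ref{th:convex}(i). Also $w\in W^{1,1}(\R)$, so $\nu$ is bounded for every fixed point. Splitting the integral at $|x-y|=1$ gives $\iint|x-y|^{\beta-1}\nu(x)\nu(y)\,\d x\,\d y<\infty$. So every fixed point has $\rho_F\in\cS$ and yields an SHM law.

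\medskip\noindent\textbf{Uniqueness for $\beta\le2$.}
In this range, $\mathcal B(\alpha,\alpha)\le0$ whenever $\alpha$ has total mass zero and a finite $\beta$th moment \cite{Sc}. Let $\phi_0,\phi_1$ be solutions, with corresponding $\lambda_i$ and $\nu_i$. Apply this inequality to the difference of the normalized $\nu_i$. By the AM--GM inequality and homogeneity,
\[
\mathcal B(\nu_0,\nu_1)^2\ge\mathcal B(\nu_0,\nu_0)\,\mathcal B(\nu_1,\nu_1).
\]
Scale the solutions so that $\int e^{-U}\phi_i^m=1$. Then $\mathcal B(\nu_i,\nu_i)=\lambda_i$, and the inequality becomes
\[
\int e^{-U}\phi_0^{m-1}\phi_1\cdot\int e^{-U}\phi_1^{m-1}\phi_0\ge1 .
\]
By H\"older's inequality each factor is at most one, with equality only if $\phi_0=\phi_1$. So the fixed point is unique, and by Theorem \ref{th:main} there is at most one SHM law.

\medskip\noindent\textbf{Non-uniqueness for $\beta>2$.}
Consider the odd measures $\alpha_s=\delta_1-\delta_{-1}-Ms^{-1}(\delta_s-\delta_{-s})$ for $0<s<1$. As $s\downarrow0$,
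\[
\mathcal B(\alpha_s,\alpha_s)=-2^{\beta+1}+4M\,\frac{(1+s)^\beta-(1-s)^\beta}{s}-2^{\beta+1}M^2s^{\beta-2}\longrightarrow8\beta M-2^{\beta+1}.
\]
The limit is positive for large $M$. Let $\nu$ be the standard Gaussian density. Mollifying a suitable $\alpha_s$ gives a bounded odd function $\xi$ with $\mathcal B(\xi\nu,\xi\nu)>0$.

Let $(X,Y)$ have density proportional to $|x-y|^\beta\nu(x)\nu(y)$. Then $\E\,\xi(X)=0$ and $\E[\xi(X)\xi(Y)]>0$. None of these objects depends on $m$, so for all large $m$,
\begin{equation}\label{unstable}
(m-1)\,\E[\xi(X)\xi(Y)]>\E[\xi(X)^2].
\end{equation}

Fix such an $m$, put $\phi=|\cdot|^\beta*\nu$, and define $U$ by $e^{-U}=\nu/\phi^{m-1}$. Then $U$ is smooth and even and satisfies \eqref{Dyson-int}. The function $\phi$ satisfies \eqref{FP}, and its edge law is the law of $(X,Y)$. Let $g$ be the corresponding solution of \eqref{EL}, and let $g_\epsilon=g(1+\epsilon\xi)$. Expanding in $\epsilon$ gives
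\[
\frac{\langle g_\epsilon,Qg_\epsilon\rangle}{\|g_\epsilon\|_{m'}^2}=\frac{\langle g,Qg\rangle}{\|g\|_{m'}^2}\bigg(1+\epsilon^2\Big(\E[\xi(X)\xi(Y)]-\frac{\E[\xi(X)^2]}{m-1}\Big)+o(\epsilon^2)\bigg).
\]
By \eqref{unstable}, $g$ does not maximize this quotient. The maximizer constructed in Section \ref{se:exist} is therefore a second solution of the fixed point problem, and it yields a second SHM law. \qed

\begin{thebibliography}{BKRS15}

\bibitem[AM26]{AM} A. Abbondandolo and P. Majer, \emph{Gibbs measures on Cayley trees and homoclinic orbits}, arXiv:2610.33287 (2026).

\bibitem[BKRS15]{BKRS} V. I. Bogachev, N. V. Krylov, M. R\"ockner, and S. V. Shaposhnikov, \emph{Fokker--Planck--Kolmogorov equations}, American Mathematical Society, 2015.

\bibitem[BPS18]{BPS} V. I. Bogachev, S. N. Popova, and S. V. Shaposhnikov, \emph{On $L^1$-estimates for probability solutions to Fokker--Planck--Kolmogorov equations}, arXiv:1803.04568 (2018).

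\bibitem[Fri82]{Fr} J. Fritz, \emph{Stationary measures of stochastic gradient systems, infinite lattice models}, Z. Wahrsch. Verw. Gebiete \textbf{59} (1982).

\bibitem[FS97]{FS} T. Funaki and H. Spohn, \emph{Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model}, Comm. Math. Phys. \textbf{185} (1997).

\bibitem[GSV15]{GSV} A. Galanis, D. \v{S}tefankovi\v{c}, and E. Vigoda, \emph{Inapproximability for antiferromagnetic spin systems in the tree nonuniqueness region}, J. ACM \textbf{62} (2015).

\bibitem[GT01]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[Hol71]{Ho} R. Holley, \emph{Free energy in a Markovian model of a lattice spin system}, Comm. Math. Phys. \textbf{23} (1971).

\bibitem[HR24]{HR} K. Hu and K. Ramanan, \emph{An H-theorem for a conditional McKean--Vlasov process related to interacting diffusions on regular trees}, arXiv:2412.07710 (2024).

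\bibitem[LRW23]{LRW} D. Lacker, K. Ramanan, and R. Wu, \emph{Marginal dynamics of interacting diffusions on unimodular Galton--Watson trees}, Probab. Theory Related Fields \textbf{187} (2023).

\bibitem[LZ21]{LZ} D. Lacker and J. Zhang, \emph{Stationary solutions and local equations for interacting diffusions on regular trees}, arXiv:2111.05416 (2021).

\bibitem[RY99]{RY} D. Revuz and M. Yor, \emph{Continuous martingales and Brownian motion}, 3rd ed., Springer, 1999.

\bibitem[Sch38]{Sc} I. J. Schoenberg, \emph{Metric spaces and positive definite functions}, Trans. Amer. Math. Soc. \textbf{44} (1938).

\bibitem[Shr20]{Sh} C. Shriver, \emph{Free energy, Gibbs measures, and Glauber dynamics for nearest-neighbor interactions on trees}, arXiv:2011.00653 (2020).

\bibitem[Tre16]{Tr} D. Trevisan, \emph{Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients}, Electron. J. Probab. \textbf{21} (2016).

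\bibitem[Zac83]{Za} S. Zachary, \emph{Countable state space Markov random fields and Markov chains on trees}, Ann. Probab. \textbf{11} (1983).

\bibitem[Zvo74]{Zv} A. K. Zvonkin, \emph{A transformation of the phase space of a diffusion process that removes the drift}, Math. USSR Sb. \textbf{22} (1974).

\end{thebibliography}

\end{document}
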